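# Small-diffusivity inference for reaction terms of polynomial growth in semi-linear SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum-likelihood estimator of the reaction intensity in a semi-linear SPDE whose diffusivity $\nu$ tends to zero. Gaudlitz and Reiß proved its asymptotic normality for reaction functions with bounded derivative. We treat one-sided Lipschitz, possibly discontinuous, functions with $|x|^q\lesssim|f(x)|\lesssim|x|^p$ at infinity. The studentised estimator is asymptotically normal for all $0<q\le p<\infty$. With a deterministic normalisation, the central limit theorem holds if $p<2q+\max(q,1)$ and fails in general if $p>2q+\max(q,1)$. For $p=q$ we find the rate of convergence. For the Allen–Cahn equation it is $\nu^{1/2}$, compared with $\nu^{1/4}$ under linear growth, and we compute the asymptotic variance.

*MSC:* 60H15, 62F12, 60H07. *Keywords:* Allen–Cahn equation, maximum likelihood estimation, LAN property, Malliavin calculus.

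## 1. Introduction

### 1.1. Overview

The standard reaction terms in phase field models are polynomials, and so are not Lipschitz continuous. Consider
$$dX_t=\nu AX_t\,dt+\vartheta f(X_t)\,dt+\sigma\,dW_t,\qquad t\in[0,T],\tag{1.1}$$
on a bounded domain $\Lambda$, driven by space-time white noise. The function $f$ is known, and $\vartheta$ is to be estimated from one path as $\nu\to0$, with $T$ and $\sigma$ fixed.

This regime was introduced by Gaudlitz and Reiß [8]. Their main theorem gives a central limit theorem (CLT) for the maximum-likelihood estimator (MLE) when $f\in C^1$ has a bounded derivative and the Fisher information diverges. For the heat equation and two-sided linear growth of $f$, the rate is $\nu^{1/4}$. They examined the Allen–Cahn equation by simulation and observed the same rate.

Gaudlitz [7] estimates a Lipschitz function $f$ non-parametrically when $\sigma$ vanishes together with $\nu$. Altmeyer and Gaudlitz [3] develop Bayesian inference on growing domains. In both settings the solution stays of order one. Polynomial reactions have been admitted for $T\to\infty$ [9] and for estimating the diffusivity [1, 2]. We know of no result for a superlinear reaction in the regime of [8]. There the solution diverges, and the reaction is not a perturbation of the linear equation.

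We prove the following for one-sided Lipschitz $f$ with $|x|^q\lesssim|f(x)|\lesssim|x|^p$ at infinity.

* The confidence intervals of [8] are asymptotically exact for all $0<q\le p<\infty$ (Theorem 2.2).
* The CLT in the form of [8] and local asymptotic normality (LAN) hold for $p<2q+\max(q,1)$ (Theorem 2.4). This includes every polynomial of odd degree with negative leading coefficient.
* This threshold is sharp. Above it, there are smooth monotone $f$ for which no deterministic normalisation gives a CLT (Theorem 2.5).
* For $p=q$ the rate is explicit. For the heat equation with a superlinear power-type reaction, so is the variance (Theorem 2.7).

As in [8], and earlier in [4], we bound variances by the Gaussian Poincaré inequality, and we use the splitting of Da Prato and Debussche [5]. To eliminate $f'$ from the bounds, we read it as the killing rate of a Markov process and integrate by parts locally. Above the threshold the observed information need not concentrate. We show instead that its law is insensitive to $\vartheta$. That such insensitivity yields mixed normality is an idea of Sweeting [13], see also [10, Chapter 6].

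Section 2 contains the results and the main steps of the proofs. The details are in Appendices A–C.

### 1.2. Setting and guiding example

Let $\Lambda\subset\mathbb R^d$ be open and bounded, and put $Q=(0,T]\times\Lambda$. Points of $Q$ are written $z=(t,y)$ and $z'=(s,x)$. Integrals without a domain and the norms $\|\cdot\|_r$ refer to $Q$, while $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Lambda)$. The function $\sigma:\Lambda\to(0,\infty)$ is measurable, $\sigma$ and $1/\sigma$ are bounded, and $X_0$ is deterministic and bounded.

**Assumption 1.1.** The operator $A$ is self-adjoint. Its semi-group $S_t$ has a symmetric kernel $G_t$, which is the transition density of a right-continuous, possibly killed Markov process on $\Lambda$. There are $\gamma\in(0,1)$ and $c,C>0$ such that:

1. $G_t\le Ct^{-\gamma}$ and $\|S_t\|_{\rm HS}^2\ge ct^{-\gamma}$ for $t\le1$.
2. $\int_0^1\|G_t(y,\cdot)-G_t(y',\cdot)\|_{L^2(\Lambda)}^2\,dt\le C|y-y'|^c$.
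3. For each $r\in(0,1]$ there are a partition of $\Lambda$ into at most $Cr^{-\gamma}$ Borel sets $U_i$, and Borel functions $\mathbf 1_{U_i}\le\chi_i\le1$ and $\eta_i\ge0$, with
$$\sum_i(\chi_i+\eta_i)\le C,\qquad\int_\Lambda(\chi_i+\eta_i)\le Cr^\gamma,\qquad S_t(1-\chi_i)\le1-\chi_i+\frac tr\eta_i+o(t),$$
the last uniformly on $\Lambda$ as $t\to0$.

**Assumption 1.2.** We have $\vartheta>0$. For some $K\ge0$ and $C,p>0$, the function $f(x)-Kx$ is non-increasing and $|f(x)|\le C(1+|x|^p)$.

These two assumptions hold throughout. Negative $\vartheta$ is covered by changing the sign of $f$. The next assumption is used only where stated.

**Assumption 1.3.** For some $c>0$ and $q\in(0,p]$, we have $|f(x)|\ge c|x|^q$ for all large $|x|$.

**Example (fractional heat equation).** As in [8], let $\Lambda=(0,l)$ and let $A=-(-\Delta)^{\alpha/2}$, $\alpha\in(1,2]$, be the spectral fractional Dirichlet Laplacian.

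**Lemma 1.4.** *The example satisfies Assumption 1.1 with $\gamma=1/\alpha$.*

The relations $\lesssim$ and $\sim$ denote one- and two-sided bounds up to constants, for small $\nu$. Put
$$L=\log(1/\nu),\qquad v(t)=\nu^{-\gamma}t^{1-\gamma}.$$
The symbol $L^*$ stands for a power of $L$ whose exponent depends only on $\gamma$. A quantity is *negligible* if it is $O(\nu^N)$ for every $N$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

## 2. Main results

### 2.1. The estimator and the CLT

Define the observed Fisher information and the score by
$$\mathcal I_\nu=\int\frac{f(X)^2}{\sigma^2},\qquad\mathcal M_\nu=\int_0^T\langle f(X_t)/\sigma,dW_t\rangle .$$

**Lemma 2.1.** *Equation (1.1) has a unique mild solution with bounded paths. Its laws $P_\vartheta$ satisfy*
$$\frac{dP_{\vartheta+h}}{dP_\vartheta}=\exp\big(h\mathcal M_\nu-\tfrac12h^2\mathcal I_\nu\big),\qquad h>-\vartheta.\tag{2.1}$$

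On $\{\mathcal I_\nu>0\}$ the MLE of [8] is therefore
$$\hat\vartheta_\nu=\frac1{\mathcal I_\nu}\int_0^T\langle f(X_t)/\sigma^2,dX_t-\nu AX_t\,dt\rangle=\vartheta+\frac{\mathcal M_\nu}{\mathcal I_\nu}.$$

**Theorem 2.2.** *There is $N_0$, depending only on $\gamma$, such that*
$$\mathcal I_\nu^{1/2}(\hat\vartheta_\nu-\vartheta)\xrightarrow{d}N(0,1),\qquad\nu\to0,$$
*whenever $\mathcal I_\nu/L^{N_0}\to\infty$ in probability. This condition holds under Assumption 1.3, for all $0<q\le p<\infty$.*

**Corollary 2.3.** *Grant Assumption 1.3, and let $u$ be the standard normal $(1-\bar\alpha/2)$-quantile. The interval $\hat\vartheta_\nu\pm u\,\mathcal I_\nu^{-1/2}$ has asymptotic coverage $1-\bar\alpha$.*

### 2.2. Efficiency and rate of convergence

Put $\bar q=\max(q,1)$ and
$$a=a_\nu=\nu^{-\gamma/(2+(\bar q-1)(1-\gamma))},\qquad\text{so that}\qquad v(a^{1-\bar q})=a^2.$$

**Theorem 2.4.** *Grant Assumption 1.3 with $p<2q+\bar q$. Then $\mathcal I_\nu/E\mathcal I_\nu\to1$ in $L^2(P_\vartheta)$ and*
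$$(E\mathcal I_\nu)^{1/2}(\hat\vartheta_\nu-\vartheta)\xrightarrow{d}N(0,1).$$
*The model is LAN at $\vartheta$ with rate $(E\mathcal I_\nu)^{-1/2}$, and $\hat\vartheta_\nu$ is asymptotically efficient. We have $E\mathcal I_\nu\gtrsim a_\nu^{2q}$, and $E\mathcal I_\nu\sim a_\nu^{2q}$ if $p=q$.*

**Theorem 2.5.** *Fix $A,\sigma,X_0,\vartheta$, and let $q>0$ and $p>2q+\bar q$. There are a smooth, odd, non-increasing $f$ satisfying Assumptions 1.2 and 1.3, and sequences $\nu_j\to0$ and $n_j>0$, such that*
$$P(\mathcal I_{\nu_j}\le n_j)\to\tfrac12,\qquad P(\mathcal I_{\nu_j}\ge jn_j)\to\tfrac12 .$$
*For this $f$, no deterministic $c_\nu$ satisfies $c_\nu(\hat\vartheta_\nu-\vartheta)\xrightarrow{d}N(0,1)$.*

**Remark 2.6.**

(i) The threshold does not depend on $A$. It compares the information $a^{2q}$ from the bulk of the solution with the information $a^{p-\bar q}$ from a single peak that meets a step of $f$ of height $a^p$.

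(ii) We do not decide the case $p=2q+\bar q$ of Theorem 2.4, nor whether the logarithm in Theorem 2.2 can be removed.

(iii) For $f$ with bounded derivative, [8] needs no logarithm. It also allows $\vartheta=0$, random $X_0$ and semi-groups that are not Markovian. Our proofs rely on positivity of $G_t$.

**Example (continued).** If $|f(x)|\sim|x|^q$ at infinity, the rate of convergence is
$$\nu^{q/(2\alpha)}\quad(0<q\le1),\qquad\qquad\nu^{q/((\alpha-1)q+\alpha+1)}\quad(q\ge1).$$
The case $q=1$ is the rate of [8].

### 2.3. The Allen–Cahn equation

Let $\psi_p$ be the normalised positive ground state of $H=-\partial_x^2+|x|^{p+1}$ on $L^2(\mathbb R)$, and put $\mu_p=\int_{\mathbb R}|x|^{2p}\psi_p(x)^2\,dx$.

**Theorem 2.7.** *In the example let $\alpha=2$ and let $\sigma$ be constant. Suppose that $f(x)=-(c_0+o(1))|x|^p\operatorname{sgn}x$ as $|x|\to\infty$, where $c_0>0$ and $p>1$. Then*
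$$E\mathcal I_\nu=(1+o(1))\frac{Tlc_0^2\mu_p}{\sigma^2}\,s_\nu^{2p},\qquad s_\nu=\Big(\frac{(p+1)\sigma^4}{8\vartheta c_0\nu}\Big)^{1/(p+3)}.$$
*In particular, for $f(x)=c_1x-x^3$ with any $c_1\in\mathbb R$,*
$$\nu^{-1/2}(\hat\vartheta_\nu-\vartheta)\xrightarrow{d}N\Big(0,\frac{2\vartheta}{Tl\sigma^2\mu_3}\Big).$$

The rate $\nu^{1/4}$ seen in the simulation of [8] is thus pre-asymptotic. For the parameters used there, $s_\nu=(6\nu)^{-1/6}$ exceeds the position $3$ of the wells only when $\nu$ is below about $2\cdot10^{-4}$.

### 2.4. Major steps in the proofs

We start with a priori bounds and a reduction to smooth $f$.

**Lemma 2.8.**

(a) *We have $\|X\|_\infty\lesssim Lv(1)^{1/2}$ w.o.p., and each moment of $\|X\|_\infty$ is at most polynomial in $1/\nu$.*

(b) *Under Assumption 1.3, $\|X\|_\infty\lesssim La$ w.o.p., $E\mathcal I_\nu\gtrsim a^{2q}$, and $P(\mathcal I_\nu\ge\nu^{-c})\to1$ for some $c>0$.*

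(c) *If moreover $p=q$, then $E\mathcal I_\nu\lesssim a^{2q}$.*

By (a), an event of negligible probability contributes a negligible amount to the expectation of any polynomial in $\|X\|_\infty$. We use this without further comment.

**Lemma 2.9.** *Fix $\nu$. Let $f_n\to f$ almost everywhere, with uniform constants in Assumption 1.2. Then the laws of the solutions converge in total variation, and the observed informations converge in law and with all moments.*

Mollifying $x\mapsto f((x\wedge n)\vee(-n))$ gives such a sequence. *In Subsections 2.4.1–2.4.3 and their proofs, $f$ is therefore smooth and bounded, with bounded derivatives.* The constants there depend on $f$ only through $K,C,p$, and are locally uniform in $\vartheta>0$.

#### 2.4.1. The Malliavin derivative as a killed process

Put $V=\vartheta(K-f'(X))\ge0$, so that $|f'(X)|\lesssim1+V$. Let $k(z;z')$ be the fundamental solution of $\partial_t-\nu A+V$, with $k=0$ for $s\ge t$. By the Feynman–Kac formula, $k$ is the transition density of the Markov process run at speed $\nu$ and killed at the additional rate $V$. Hence it satisfies the Chapman–Kolmogorov equation and
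$$e^{-(t-s)\|V\|_\infty}G_{\nu(t-s)}(y,x)\le k(z;z')\le G_{\nu(t-s)}(y,x).\tag{2.2}$$
Let $\pi(z',u)=\int_\Lambda k(u,y;z')\,dy$ be the survival probability, with $\pi(z',s)=1$ and $\pi(z',u)=0$ for $u>T$. A particle killed after time $u$ has survived until $u$, so
$$\int_{t>u}V(z)k(z;z')\,dz\le\pi(z',u)\le1,\qquad u\ge s.\tag{2.3}$$
Differentiating the mild equation (see [11, Section 2.4] and [12, Chapter 7]) gives
$$D_{z'}X(z)=e^{\vartheta K(t-s)}k(z;z')\sigma(x),\qquad\partial_\vartheta X(z)=\int e^{\vartheta K(t-s)}k(z;z')f(X(z'))\,dz'.\tag{2.4}$$
For deterministic $h\in L^2(Q)$, write $D_h$ for the derivative in direction $h$, so that $E[D_hF]=E[F\,W(h)]$. If $h\ge0$, then $D_hX(z)\sim\int k(z;z')h(z')\,dz'$. Finally, put
$$\kappa_\delta(z)=\int_{s>t-\delta}k(z;z')\,dz'.$$

The first lemma replaces a shift of the noise on all of $\Lambda$ by a local shift, whatever the killing rate.

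**Lemma 2.10.** *Let $\nu\delta\le r\le1$ and $y\in U_i$, for the partition belonging to $r$. Then*
$$\kappa_\delta(z)\le\int_{s>t-\delta}k(z;z')(\chi_i+\eta_i)(x)\,dz'.$$

Call $\tau\in(0,T]$ a *horizon* if $\sup_{z'}E\pi(z',s+\tau)$ is negligible. Thus $T$ is always a horizon. The second lemma shows that a confined solution has a short one.

**Lemma 2.11.** *If $R\ge1$ and $\|X\|_\infty\le R$ w.o.p., there is a horizon $\tau$ with $v(\tau)\lesssim L^2R^2$.*

#### 2.4.2. Poincaré inequality

For $B\in(0,\infty]$ put $f_B=(f\wedge B)\vee(-B)$, $V_B=V\mathbf 1_{\{|f(X)|<B\}}$ and
$$I_B=\int\frac{f_B(X)^2}{\sigma^2},\qquad w_B(z')=\int|f_B(X(z))|\,(1+V_B(z))\,k(z;z')\,dz .$$

**Lemma 2.12.** *If $\tau$ is a horizon and $\|f_B(X)\|_\infty\le M$ w.o.p., then*
$$\operatorname{Var}I_B\lesssim E\|w_B\|_2^2\lesssim1+\big(1+LM\tau v(\tau)^{-1/2}\big)EI_B .$$

#### 2.4.3. Stability in the parameter

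Without concentration, we need bounds in terms of the realised size of a functional instead of its mean.

**Lemma 2.13.** *Let $\psi\in C^1(\mathbb R)$ satisfy $\psi(0)=0$ and $x\psi'(x)\ge0$, with $\psi'$ of polynomial growth. Uniformly in $\psi$, $n>0$ and $\delta\in(0,T]$,*
$$E\Big[\int|\psi'(X)|\,\kappa_\delta\ ;\ \int\psi(X)\le n\Big]\lesssim n\,\delta\,v(\delta)^{-1/2}\log^{1/2}\frac1{\nu\delta}.$$

Applying this on every dyadic time scale gives the main estimate.

**Proposition 2.14.** *Uniformly in $n\ge1$, we have $E\big[\,|\partial_\vartheta\mathcal I_\nu|\,;\ \mathcal I_\nu\le n\big]\lesssim L^*n$.*

#### 2.4.4. Proofs of the central limit theorems

*Proof of Theorem 2.2.* By Proposition 2.14 there is $N_1=N_1(\gamma)$ such that, for $\varphi\in C_c^1((1,2))$, $n\ge1$ and $|h|\le\vartheta/2$,
$$|E_{\vartheta+h}\varphi(\mathcal I_\nu/n)-E_\vartheta\varphi(\mathcal I_\nu/n)|\lesssim L^{N_1}|h|\sup|\varphi'|.\tag{2.5}$$
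By Lemma 2.9, this holds for every $f$ satisfying Assumption 1.2.

Put $N_0=2N_1+1$ and $n_0=L^{N_0}$. Fix $0\le\varphi_0\in C_c^1((1,2))$ with $\int_1^2\varphi_0(u)\,du/u=1$. Define a measure $\rho_\nu$ on $\mathbb R\times[1,2]$ by
$$\rho_\nu(F)=\int_{n_0}^\infty E_\vartheta\big[F(\mathcal M_\nu/\sqrt n,\mathcal I_\nu/n)\,\varphi_0(\mathcal I_\nu/n)\big]\frac{dn}n .$$
The weight $\int_{n_0}^\infty\varphi_0(\mathcal I_\nu/n)\,dn/n$ lies in $[0,1]$ and equals $1$ when $\mathcal I_\nu\ge2n_0$. So the mass of $\rho_\nu$ tends to one. Moreover, the image of $\rho_\nu$ under $(x,u)\mapsto x/\sqrt u$ differs from the law of $\mathcal M_\nu/\mathcal I_\nu^{1/2}$ by $o(1)$ in total variation.

For $\varphi\in C^1([1,2])$ and $h\in\mathbb R$, formulas (2.1) and (2.5) give
$$\rho_\nu\big(\varphi(u)e^{hx-h^2u/2}\big)=\int_{n_0}^\infty E_{\vartheta+h/\sqrt n}\big[(\varphi\varphi_0)(\mathcal I_\nu/n)\big]\frac{dn}n=\rho_\nu(\varphi(u))+O(L^{N_1}n_0^{-1/2}).$$
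The error tends to zero. Taking $\varphi=1$ shows that every exponential moment of $x$ is bounded. Hence $(\rho_\nu)$ is tight, and every limit point $\rho$ satisfies $\rho(\varphi(u)e^{hx-h^2u/2})=\rho(\varphi(u))$. Under $\rho$, the conditional law of $x$ given $u$ is therefore $N(0,u)$, and $x/\sqrt u$ is standard normal. The last assertion follows from Lemma 2.8(b). ∎

*Proof of Theorem 2.4.* For each $\nu$, Lemma 2.9 lets us replace $f$ by a smooth approximation that changes the law of $X$ and the first two moments of $\mathcal I_\nu$ negligibly. Lemma 2.11 with $R=CLa$ gives a horizon $\tau\lesssim L^*a^{1-\bar q}$, so that $\tau v(\tau)^{-1/2}\lesssim L^*a^{-\bar q}$. Apply Lemma 2.12 with $B=\infty$ and $M=CR^p$. Together with Lemma 2.8(b) it yields
$$\frac{\operatorname{Var}\mathcal I_\nu}{(E\mathcal I_\nu)^2}\lesssim a^{-2q}+L^Ca^{p-\bar q-2q}\to0 .$$
The CLT follows from Theorem 2.2. Then (2.1) gives LAN with central sequence $\mathcal M_\nu/(E\mathcal I_\nu)^{1/2}$. The normalised error is asymptotically equivalent to this sequence, which is efficiency. The bounds on $E\mathcal I_\nu$ are in Lemma 2.8. ∎

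## Appendix A. Proofs for Section 1

*Proof of Lemma 1.4.* The kernel $G_t$ belongs to subordinate killed Brownian motion. It is therefore dominated by the kernel of the $\alpha$-stable semi-group $\bar S_t$ on $\mathbb R$, which is at most $Ct^{-1/\alpha}$. The eigenvalues $(j\pi/l)^\alpha$ give the lower bound in (1). By the sine expansion, the integral in (2) is at most $C\sum_jj^{-\alpha}(1\wedge j^2|y-y'|^2)\lesssim|y-y'|^{\alpha-1}$.

For (3), fix $\chi\in C_c^\infty(\mathbb R)$ with $\mathbf 1_{[0,1]}\le\chi\le1$. Put $\eta=|(-\Delta_{\mathbb R})^{\alpha/2}\chi|$, so that $\eta(x)\lesssim(1+|x|)^{-1-\alpha}$. Let
$$U_i=\Lambda\cap r^{1/\alpha}[i,i+1),\qquad\chi_i(x)=\chi(r^{-1/\alpha}x-i),\qquad\eta_i(x)=\eta(r^{-1/\alpha}x-i).$$
Then $S_t(1-\chi_i)\le\bar S_t(1-\chi_i)\le1-\chi_i+t\eta_i/r+o(t)$ uniformly. The other conditions follow by scaling. ∎

## Appendix B. Proofs for Section 2

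### B.1. Well-posedness and a priori bounds

For $\lambda\ge0$ put
$$(\Gamma_\lambda F)_t=\int_0^te^{-\lambda(t-s)}S_{\nu(t-s)}F_s\,ds,\qquad Z^\lambda_t=\int_0^te^{-\lambda(t-s)}S_{\nu(t-s)}\sigma\,dW_s .$$
For $\lambda\ge1$ put $\zeta_\lambda=Lv(1/\lambda)^{1/2}$. We say that $Y$ has *forcing* $F$ if $Y_t=S_{\nu t}Y_0+(\Gamma_0F)_t$. For a solution $X$, the field $X-Z^\lambda$ has forcing $\lambda Z^\lambda+\vartheta f(X)$, and
$$X_t=e^{-\lambda t}S_{\nu t}X_0+Z_t^\lambda+\Gamma_\lambda(\lambda X+\vartheta f(X))_t .\tag{B.1}$$
We use the Gaussian bounds of Lemma C.1 and the inequalities of Lemma C.2 throughout.

*Proof of Lemma 2.8.* The argument applies to any solution with bounded paths.

(a) Let $Y=X-Z^1$, with forcing $F$, and let $\rho=1+\|X_0\|_\infty+\|Z^1\|_\infty$. On $\{Y>\rho\}$ we have $X>0$, so $F\le Z^1+\vartheta f(0)+\vartheta KX\le CY$. The maximum principle for $e^{-Ct}Y_t$ gives $Y\le e^{CT}\rho$. The lower bound is symmetric. Thus
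$$\|X\|_\infty\lesssim1+\|Z^1\|_\infty.\tag{B.2}$$

(b) For $q\le1$ the supremum bound is (a). For $q>1$, Assumptions 1.2 and 1.3 force $f(x)\operatorname{sgn}x\le-c|x|^q$ for large $|x|$. Take $\lambda=a^{q-1}$ and $Y=X-Z^\lambda$. Then $\|Z^\lambda\|_\infty\le La$ w.o.p. On this event, $F\operatorname{sgn}Y\le0$ wherever $|Y|>CLa$, for large $C$. The maximum principle gives $\|X\|_\infty\lesssim La$.

For $q>1$ and the same $\lambda$, (B.1) gives $\|Z^\lambda\|_2\lesssim1+\|X\|_2+\|f(X)\|_2/\lambda$. By Jensen's inequality,
$$a^2\lesssim1+(E\mathcal I_\nu)^{1/q}+a^{2-2q}E\mathcal I_\nu,$$
whence $E\mathcal I_\nu\gtrsim a^{2q}$.

For any $q$, put $q'=q\wedge1$. Then (B.1) with $\lambda=0$ gives
$$\int|Z^0|^{2q'}\lesssim1+\mathcal I_\nu.\tag{B.3}$$
If $q\le1$, Gaussianity gives $E|Z^0(z)|^{2q}\gtrsim a^{2q-2}EZ^0(z)^2$, and $E\mathcal I_\nu\gtrsim a^{2q}$ follows.

The norm $\|Z^0\|_2$ is an $O(1)$-Lipschitz function of the noise, so its variance is bounded. With probability tending to one, the left side of (B.3) is therefore at least
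$$\|Z^0\|_2^2\,\|Z^0\|_\infty^{2q'-2}\gtrsim\nu^{-\gamma q'}L^{-2}.$$

(c) For $p\le1$, Gronwall's inequality gives $E\|X\|_2^2\lesssim a^2$, and Jensen's inequality concludes. For $p>1$, take $\lambda=a^{p-1}$ and $Y=X-Z^\lambda$. Distinguishing whether $|Y|$ exceeds $2|Z^\lambda|+C$, we find
$$F\operatorname{sgn}Y\le-c|Y|^p+C(1+\lambda|Z^\lambda|+|Z^\lambda|^p).$$
Use (C.2) with $\Phi(y)=|y|^{p+1}$ and Young's inequality. This gives
$$E\|Y\|_{2p}^{2p}\lesssim E\big\|1+\lambda|Z^\lambda|+|Z^\lambda|^p\big\|_2^2\lesssim a^{2p}.$$
The same bound holds for $Z^\lambda$, hence for $X$. ∎

*Proof of Lemma 2.1.* Pathwise uniqueness follows from (C.2) with $\Phi(y)=y^2$ and Gronwall's inequality.

Under the law $P_0$ of the linear equation, let $\mathcal E=\exp(\vartheta\mathcal M_\nu-\vartheta^2\mathcal I_\nu/2)$. Girsanov's theorem applies to the bounded function $f((x\wedge n)\vee(-n))$ and yields a law $P^{(n)}$ with
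$$E_0[\mathcal E;\|X\|_\infty\le n]=P^{(n)}(\|X\|_\infty\le n).$$
The right side tends to one, because (B.2) is uniform in $n$. So $E_0\mathcal E=1$, and $X$ solves (1.1) under $\mathcal E\,dP_0$. The Yamada–Watanabe theorem gives a unique strong solution. Taking quotients of densities gives (2.1). ∎

*Proof of Lemma 2.9.* Under $P_0$, each $X(z)$ is a non-degenerate Gaussian variable. Hence $\|f_n(X)-f(X)\|_2\to0$ almost surely, and the densities $\mathcal E$ converge in probability. Scheffé's lemma gives convergence in total variation. The bound (B.2) gives uniform integrability. ∎

### B.2. The killed process and the variance bound

*Proof of Lemma 2.10.* Write $k_s=k(z;s,\cdot)$ and $e(s)=\langle k_s,1-\chi_i\rangle$. Chapman–Kolmogorov and (2.2) give $k_{s-\varepsilon}\le S_{\nu\varepsilon}k_s$. By Assumption 1.1(3), uniformly in $s$,
$$e(s-\varepsilon)\le e(s)+\frac{\nu\varepsilon}r\langle k_s,\eta_i\rangle+o(\varepsilon).$$
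Iterating the same assumption also gives
$$S_u(1-\chi_i)\le Cu/r\quad\text{on }U_i,\tag{B.4}$$
so $e(t-)=0$. The map $s\mapsto k_s$ is continuous in $L^2(\Lambda)$ for $s<t$. Riemann sums thus yield
$$e(s)\le\frac\nu r\int_s^t\langle k_u,\eta_i\rangle\,du.$$
Integrate over $s>t-\delta$ and use $\nu\delta\le r$. ∎

*Proof of Lemma 2.11.* Define $\delta$ by $v(\delta)=C_1R^2$, with $C_1$ large. Let $n=\lceil L^2\rceil$ and $\tau=n\delta\wedge T$. Then $v(\tau)\lesssim L^2R^2$, and we may assume $n\delta<T$.

Fix $z'$ with $t:=s+\delta\le T$, and write $E_s$ for conditioning on the noise up to time $s$. Choose $r=4C\nu\delta$ and $U_i\ni x$. By (B.4),
$$\pi(z',t)\le\tfrac14+\int_\Lambda\chi_i(y)k(t,y;z')\,dy .$$
We bound the integral by a Bismut-type argument. Put $h(u,\cdot)=G_{\nu(u-s)}(\cdot,x)\mathbf 1_{(s,t)}(u)$, so that $\|h\|_2^2\lesssim v(\delta)$. Chapman–Kolmogorov and (2.2) give $\delta\,k(t,y;z')\lesssim D_hX_t(y)$. Also $\int_\Lambda\chi_i\lesssim\delta/v(\delta)$. Therefore
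$$E_s\int_\Lambda\chi_i(y)k(t,y;z')\,dy\lesssim\delta^{-1}E_s[\langle\chi_i,X_t\rangle W(h)]\lesssim v(\delta)^{-1/2}\big(E_s\|X\|_\infty^2\big)^{1/2}.$$
For large $C_1$ we obtain
$$E_s\pi(z',s+\delta)\le\tfrac12+C\,E_s\big[\|X\|_\infty^2;\|X\|_\infty>R\big]^{1/2}.$$
The last term does not depend on $x$ and has negligible mean.

Now apply this at time $s+j\delta$. Since $k$ is adapted, Chapman–Kolmogorov gives
$$E\pi(z',s+(j+1)\delta)\le\tfrac12E\pi(z',s+j\delta)+\text{negligible},$$
uniformly in $j$ and $z'$. As $2^{-n}$ is negligible, $\tau$ is a horizon. ∎

*Proof of Lemma 2.12.* The law of $X(z)$ is absolutely continuous, so the chain rule holds for Lipschitz functions of $X(z)$. By (2.4), $|DI_B|\lesssim w_B$. The Poincaré inequality $\operatorname{Var}F\le E\|DF\|_2^2$ gives the first bound.

By (2.3), $\int(1+V_B)k\,dz\le T+1$. Cauchy–Schwarz gives
$$w_B(z')^2\lesssim\int f_B(X(z))^2(1+V_B(z))k(z;z')\,dz.$$
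Integrate in $z'$ and split at $t-s=\tau$. Using (2.3) again,
$$\|w_B\|_2^2\lesssim I_B+\int f_B(X)^2V_B\,\kappa_\tau+\|f(X)\|_\infty^2\int\pi(z',s+\tau)\,dz'.$$
The last term has negligible mean.

For the middle term fix $z$. Take $r=\nu\tau$, $U_i\ni y$ and $h(z')=(\chi_i+\eta_i)(x)\mathbf 1_{(t-\tau,t)}(s)$. Then $\|h\|_2\lesssim\tau v(\tau)^{-1/2}$, and Lemma 2.10 gives $\kappa_\tau(z)\lesssim D_hX(z)\lesssim1$. Since
$$f_B(X)^2V_B\le\vartheta Kf_B(X)^2-\tfrac\vartheta3(f_B^3)'(X),$$
integration by parts yields, at the point $z$,
$$E[f_B(X)^2V_B\kappa_\tau]\lesssim Ef_B(X)^2+E\big[|f_B(X)|^3|W(h)|\big].$$
We have $|f_B(X)W(h)|\le ML\|h\|_2$ w.o.p. Integrating in $z$ completes the proof. ∎

### B.3. Stability in the parameter

*Proof of Lemma 2.13.* Treat $\psi\mathbf 1_{(0,\infty)}$ and $\psi\mathbf 1_{(-\infty,0)}$ separately. For the second, reverse the sign of all shifts below. We may thus assume $\psi\ge0$ and $\psi'\ge0$.

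Take the partition for $r=2\nu\delta$. For $j\ge0$ define boxes and shifts by
$$Q_{ji}=Q\cap\big((j\delta,(j+1)\delta]\times U_i\big),\qquad h_{ji}(z')=(\chi_i+\eta_i)(x)\mathbf 1_{((j-1)\delta,(j+1)\delta]}(s).$$
For $z\in Q_{ji}$ put $\tilde\kappa(z)=\kappa_{t-(j-1)\delta}(z)\ge\kappa_\delta(z)$. Fix a non-decreasing $\Theta\in C^1$ with bounded derivative, $\Theta(u)=u$ on $[0,1]$ and $\Theta\le2$. Set
$$u_{ji}=\frac1n\int_{Q_{ji}}\psi(X),\qquad N_{ji}=\Theta(u_{ji}),\qquad b_{ji}=\frac{\Theta'(u_{ji})}n\int_{Q_{ji}}\psi'(X)\tilde\kappa .$$
Lemma 2.10 and the bound $\sum_i(\chi_i+\eta_i)\le C$ give, respectively,
$$b_{ji}\le C_2D_{h_{ji}}N_{ji},\qquad\sum_iD_{h_{ji}}N_{j'i'}\le C_2b_{j'i'}\quad(j'\in\{j-1,j\}).$$
All these derivatives are non-negative, and $D_{h_{ji}}N_{j'i'}=0$ for $j'<j-1$.

Introduce $b_j=\sum_ib_{ji}$, with $b_{-1}=0$, and
$$\Sigma_j=\sum_{j'\le j}\sum_iN_{j'i},\qquad\omega_j=e^{-\beta\Sigma_j},\qquad J=\sum_jE[\omega_jb_j]<\infty.$$
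Integration by parts gives
$$E[\omega_jD_{h_{ji}}N_{ji}]=E[\omega_jN_{ji}W(h_{ji})]+\beta E[\omega_jN_{ji}D_{h_{ji}}\Sigma_j].$$
We have $\sum_iN_{ji}D_{h_{ji}}\Sigma_j\le2C_2(b_j+b_{j-1})$ and $\omega_j\le\omega_{j-1}$. Moreover,
$$\sum_{j,i}\omega_jN_{ji}=\sum_j(\Sigma_j-\Sigma_{j-1})e^{-\beta\Sigma_j}\le1/\beta.$$
Summing over $j$ and $i$ therefore gives
$$J\le\frac{C_2}\beta E\max_{j,i}|W(h_{ji})|+4C_2^2\beta J .$$
Choose $\beta=1/(8C_2^2)$ and absorb the last term. There are $O(\delta^{-1}(\nu\delta)^{-\gamma})$ boxes, and $\|h_{ji}\|_2\lesssim\delta v(\delta)^{-1/2}$. Hence
$$J\lesssim\delta v(\delta)^{-1/2}\log^{1/2}\frac1{\nu\delta}.$$
On $\{\int\psi(X)\le n\}$ we have $\Theta'(u_{ji})=1$ and $\omega_j\ge e^{-\beta}$ for all $j,i$. There $\int\psi'(X)\kappa_\delta\le ne^\beta\sum_j\omega_jb_j$, which proves the claim. ∎

Next we compare the effect of the reaction with that of the noise on each time scale. Put
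$$g(x)=Kx+f(0)-f(x),\qquad\mathcal P(\delta)=\sup_t\Big\|\int_{(t-\delta)_+}^tS_{\nu(t-s)}|f(X_s)|\,ds\Big\|_{L^\infty(\Lambda)}.$$
Then $g$ is non-decreasing, $g(0)=0$ and $V=\vartheta g'(X)$.

**Lemma B.1.** *For every sufficiently large $N$ there is a horizon $\tau$ such that, w.o.p., $\mathcal P(\delta)\lesssim L^*v(\delta)^{1/2}$ for all dyadic $\delta\in[\nu^N,\tau]$.*

*Proof.* Work on the event that $\|Z^\lambda\|_\infty\le\zeta_\lambda$ for all dyadic $\lambda\in[1,\nu^{-N}]$. It holds w.o.p. Fix such a $\lambda$ and write $\zeta=\zeta_\lambda$.

The field $Y=X-Z^\lambda$ has forcing $F_0-\vartheta g(X)$. By (B.2) and $\lambda\zeta\ge\zeta_1$, we have $|F_0|\le C_3\lambda\zeta$. Let $u_\pm$ be the least $u>0$ with $\vartheta|g(\pm u)|=C_3\lambda\zeta$, or $\infty$ if there is none. These levels are deterministic. By polynomial growth they tend to infinity as $\nu\to0$, uniformly in $\lambda$. The maximum principle gives
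$$-u_--\zeta\le Y\le u_++\zeta.\tag{B.5}$$
Call $\lambda$ *confining* if $u_++u_-\le2\zeta$. In that case $\zeta\ge1$ and $\|X\|_\infty\le4\zeta$.

Suppose that $\lambda$ is not confining. We claim that
$$\Gamma_\lambda|f(X)|\lesssim\zeta.\tag{B.6}$$
If $u_+=\infty$, then $\Gamma_\lambda g(X)_+\lesssim\zeta$ trivially. Otherwise apply (C.1) with
$$\Phi(y)=(y-u_++\zeta)_+-(\zeta-u_+)_+.$$
By (B.5), $|\Phi(Y)|\le2\zeta$. We obtain
$$\Gamma_\lambda\big(\mathbf 1_{\{Y>u_+-\zeta\}}\vartheta g(X)\big)\lesssim\zeta .$$
On $\{Y>u_+-\zeta\}$ we have $X>u_+-2\zeta>-u_-$. Off this set we have $X\le u_+$. Hence
$$\vartheta g(X)_+\le\mathbf 1_{\{Y>u_+-\zeta\}}\vartheta g(X)+C_3\lambda\zeta,$$
and again $\Gamma_\lambda g(X)_+\lesssim\zeta$. The negative part is symmetric, and $|f(X)+g(X)|\lesssim\lambda\zeta$. This proves (B.6), and so $\mathcal P(1/\lambda)\lesssim\zeta_\lambda$.

Let $\lambda_*$ be the largest confining $\lambda$, or $1$ if there is none. Since $\zeta_{\lambda_*}\ge1$, we have $2\lambda_*\le\nu^{-N}$ for large $N$. Lemma 2.11 with $R=C\zeta_{\lambda_*}$ gives a horizon $\tau\lesssim L^*/\lambda_*$. For $\delta\le1/(2\lambda_*)$ the assertion follows from (B.6). For larger $\delta\le\tau$ it follows from the subadditivity of $\mathcal P$. ∎

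*Proof of Proposition 2.14.* Put $U(z)=\int k(z;z')|f(X(z'))|\,dz'$. By (2.4),
$$|\partial_\vartheta\mathcal I_\nu|\lesssim\int|f(X)|(1+V)U .$$
By (2.3) this is at most $C\|f(X)\|_\infty^2$, so we may discard events of negligible probability. Since $\|U\|_2\lesssim\|f(X)\|_2$, the term without $V$ is at most $C\mathcal I_\nu$. Choose $B=C\zeta_1$ so that $|f(X)+g(X)|\le B/4$ w.o.p.

**Step 1: the region $|f(X)|<B$.** Its contribution is at most $\int w_B|f(X)|\lesssim\|w_B\|_2\,\mathcal I_\nu^{1/2}$. Lemma 2.12 with $\tau=T$ and $M=B$ gives
$$\operatorname{Var}I_B\lesssim E\|w_B\|_2^2\lesssim1+L^2EI_B.$$
If $EI_B\le2n$, then $E\|w_B\|_2^2\lesssim L^2n$. Otherwise, $I_B\le\mathcal I_\nu$ and Chebyshev's inequality give
$$E\|w_B\|_2^2\;P(\mathcal I_\nu\le n)\lesssim\frac{(1+L^2EI_B)^2}{(EI_B)^2}\lesssim L^4.$$
In both cases, Cauchy–Schwarz yields $E[\|w_B\|_2\,\mathcal I_\nu^{1/2};\mathcal I_\nu\le n]\lesssim L^2n$.

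**Step 2: the region $|f(X)|\ge B$.** Let $\psi=(|g|-B/2)_+^2$. On this region $|g(X)|-B/2\ge|f(X)|/4$, so $|f(X)|V\lesssim|\psi'(X)|$. Also $\psi(X)\le f(X)^2$ on $Q$, so $\mathcal I_\nu\le n$ implies $\int\psi(X)\le Cn$. It remains to bound $\int|\psi'(X)|U$.

Take $N$ large and $\tau$ from Lemma B.1. By (2.3), the part of $U$ with $s\le t-\tau$ contributes a negligible mean. Cover $(t-\tau,t)$ by the intervals $(t-2\delta,t-\delta]$ with dyadic $\delta<\tau$.

Write $k_s=k(z;s,\cdot)$. For $s<t-\delta$ we have $k_s\le S_{\nu(t-\delta-s)}k_{t-\delta}$, and $\langle k_s,1\rangle$ is non-decreasing in $s$. The interval belonging to $\delta$ therefore contributes to $U(z)$ at most
$$\mathcal P(\delta)\langle k_{t-\delta},1\rangle\le\mathcal P(\delta)\kappa_\delta(z)/\delta.$$

Now apply Lemma 2.13. By Lemma B.1, each of the $O(L)$ scales $\delta\ge\nu^N$ contributes at most $CL^*n$. For the remaining scales use $\mathcal P(\delta)\le\delta\|f(X)\|_\infty\lesssim\delta\zeta_1^p$. They contribute at most
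$$Cn\zeta_1^p\sum_{\delta<\nu^N}\delta^{1/2}\log^{1/2}\frac1{\nu\delta}\lesssim n$$
if $N$ is large. ∎

### B.4. Proof of Theorem 2.5

Let $\mathcal F$ be the class of smooth, odd, non-increasing $f$ for which $f(x)+x^q$ is constant for large $x$. Fix $f\in\mathcal F$, with solution $X$. In Steps 1–3, constants may depend on $f$.

Fix a small $\varepsilon>0$ and put $m=a^{1-\varepsilon}$. Let $R=CLa$, so that $\|X\|_\infty\le R$ w.o.p. Define $u$ by requiring that $u+2m$ be a median of $\|X\|_\infty$. Theorem 2.4 applies to $f$ with equal exponents, and $\mathcal I_\nu\lesssim1+\|X\|_\infty^{2q}$. Hence $u\gtrsim a$.

**Step 1: a peak has volume.** Let $\lambda=a^{\bar q-1+4\varepsilon/(1-\gamma)}$, so that $v(1/\lambda)=a^{2-4\varepsilon}$. Put $\varrho=(\lambda a)^{-2}$. By (B.1) and Cauchy–Schwarz, w.o.p.
$$\|X\|_\infty\le u+o(m)+C\lambda R\,a^{1-2\varepsilon}\,|\{|X|>u\}|^{1/2},$$
where $|\cdot|$ denotes Lebesgue measure on $Q$. Thus, w.o.p., $\|X\|_\infty\ge u+2m$ implies $|\{|X|>u\}|\ge\varrho$.

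**Step 2: the peak overshoots.** We show that
$$P\big(|\{|X|>u\}|\ge\varrho,\ |\{|X|>u+4m\}|<\varrho/2\big)\to0.\tag{B.7}$$
Take $K=0$ and $\delta=a^{1-\bar q}L^{-\bar q}$. Then $\vartheta|f'|\le1/\delta$ on $[-R,R]$. In this step we may modify $f$ outside $[-R,R]$, so that Subsection 2.4.1 applies.

By (2.2), w.o.p. $\kappa_\delta(z)\ge e^{-1}\beta(z)$, where
$$\beta(z)=\int_0^{t\wedge\delta}S_{\nu s}1(y)\,ds.$$
Put $\delta'=\delta a^{-\varepsilon/2}$, and consider a point with $\beta(z)\le\delta'$. Since $S_s1$ decreases in $s$, the kernel of $\Gamma_{1/\delta}$ at $z$ has $L^1$-norm $O(\delta')$. Its squared $L^2$-norm is $O(v(\delta'))$, as one sees by splitting the time integral at $\delta'$ and using $G_t\le Ct^{-\gamma}$. By (B.1) with damping $1/\delta$, w.o.p.
$$|X(z)|\lesssim1+Lv(\delta')^{1/2}+R\delta'/\delta=o(a),$$
with bounds uniform over such $z$.

Let $\psi_0$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\ell(w)=\int\psi_0((|X|-w)/m)$. For $w\ge u-m\gtrsim a$, the points just considered contribute negligibly to $E|\ell'(w)|$. At all other points $\kappa_\delta\gtrsim\delta'$. Lemma 2.13 therefore gives
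$$E[|\ell'(w)|;\ell(w)\le\varrho]\lesssim\varrho\,a^{\varepsilon/2-1}L^C.$$
On the event in (B.7), we have $\ell(u-m)\ge\varrho$ and $\ell(u+4m)<\varrho/2$, so
$$\int_{u-m}^{u+4m}|\ell'(w)|\mathbf 1_{\{\ell(w)\le\varrho\}}\,dw\ge\varrho/2.$$
By Markov's inequality, this event has probability $O(a^{-\varepsilon/2}L^C)$.

**Step 3: inserting a step.** For $0<\varepsilon'\le1$ let
$$b(x)=u^p\operatorname{sgn}(x)\,\psi_0\big((|x|-u-2m)/\varepsilon'\big),\qquad\tilde f=f-b\in\mathcal F.$$
Let $\tilde X$ and $\tilde{\mathcal I}_\nu$ belong to $\tilde f$ and the same noise. On $\{\|X\|_\infty\le u+2m\}$ we have $\tilde X=X$. Hence
$$P(\tilde{\mathcal I}_\nu\le La^{2q})\ge\tfrac12-o(1).\tag{B.8}$$

Inequality (C.2) for $X-\tilde X$ with $\Phi=|\cdot|$ gives
$$\|X-\tilde X\|_1+\|f(X)-f(\tilde X)\|_1\lesssim\|b(\tilde X)\|_1 .$$
Consider a point where $|X|>u+4m$. If $|\tilde X|\ge u+3m$, then $|b(\tilde X)|=u^p\gtrsim a^{\bar q-1}m$. Otherwise $|X-\tilde X|\ge m$, and for $q\ge1$ also $|f(X)-f(\tilde X)|\gtrsim a^{q-1}m$. Therefore, uniformly in $\varepsilon'$,
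$$\|b(\tilde X)\|_1\gtrsim a^{\bar q-1}m\,|\{|X|>u+4m\}| .$$

For fixed $\nu$, Lemma 2.9 shows that $|\{0<|\tilde X|-u-2m<\varepsilon'\}|\to0$ in probability as $\varepsilon'\to0$. We can thus choose $\varepsilon'$ so that $\|b(\tilde X)\|_2^2\ge u^p\|b(\tilde X)\|_1-1$ with probability at least $1-\nu$.

Choose $\varepsilon$ so small that $p':=p-\bar q-\varepsilon-8\varepsilon/(1-\gamma)>2q$. Since $|\tilde f|\ge|b|$, Steps 1 and 2 give
$$P(\tilde{\mathcal I}_\nu\ge ca^{p'})\ge\tfrac12-o(1).\tag{B.9}$$

**Step 4: iteration.** Start from any $f_0\in\mathcal F$. Obtain $f_j$ from $f_{j-1}$ by Step 3, at diffusivity $\nu_j$ and level $u_j$, and put $n_j=\log(1/\nu_j)a_{\nu_j}^{2q}$. By (B.8) and (B.9), we can choose $\nu_j\le1/j$ so small that:

* for $f_j$ at diffusivity $\nu_j$, both events in the theorem have probability at least $1/2-1/j$;
* $u_j\ge2u_{j-1}$;
* the solution for $f_{j-1}$ at diffusivity $\nu_{j-1}$ stays in $[-u_j,u_j]$ with probability at least $1-1/j$.

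The limit $f=\lim f_j$ is smooth, odd and non-increasing. It satisfies
$$|f_0(x)|\le|f(x)|\le|f_0(x)|+\sum_{u_j\le|x|}u_j^p\lesssim1+|x|^p.$$
It agrees with $f_j$ on $[-u_{j+1},u_{j+1}]$, which gives the two limits.

Finally, suppose that $c_\nu(\hat\vartheta_\nu-\vartheta)\xrightarrow{d}N(0,1)$. Together with Theorem 2.2, this makes $\log(\mathcal I_\nu/c_\nu^2)$ bounded in probability, contradicting the two limits. ∎

### B.5. Proof of Theorem 2.7

Let $f_*(x)=-c_0|x|^p\operatorname{sgn}x$. With $f_*$ in place of $f$, equation (1.1) is a gradient system. It has the invariant law (see [6, Section 8.6]) with density proportional to
$$\exp\Big(-\frac{2\vartheta c_0}{(p+1)\sigma^2}\int_0^l|\xi(y)|^{p+1}dy\Big)$$
with respect to the Brownian bridge on $[0,l]$ of variance parameter $\sigma^2/(2\nu)$. Let $X^*$ be the stationary solution driven by the same noise as $X$, with an independent initial value.

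**Step 1: stationary moments.** Let $E_0$ be the lowest eigenvalue of $H$, and let $\mathcal K_u$ be the kernel of $e^{-u(H-E_0)}$. Put $n=l\sigma^2/(4\nu s_\nu^2)$, which tends to infinity. By scaling and the Feynman–Kac formula, $X_t^*(y)/s_\nu$ has density
$$\frac{\mathcal K_u(0,x)\,\mathcal K_{n-u}(x,0)}{\mathcal K_n(0,0)},\qquad u=ny/l .$$
Since $H$ has a spectral gap, $\mathcal K_u(0,\cdot)\to\psi_p(0)\psi_p$ in $L^2$ and uniformly as $u\to\infty$. For each $y$, the density therefore converges to $\psi_p^2$ in $L^1$.

For $u\ge2$ we have $\mathcal K_u(0,\cdot)\lesssim e^{-H}1$, which decays faster than any power by the Feynman–Kac formula. It follows that $\sup_{u>0}\int_{\mathbb R}\mathcal K_u(0,x)\,dx<\infty$. One of $u$ and $n-u$ is at least $2$, so every moment of the density is bounded uniformly in $y$ and $\nu$. Consequently,
$$E\|X^*\|_{2p}^{2p}=(Tl\mu_p+o(1))s_\nu^{2p},\qquad E\int_\Lambda|X_0^*|^{p+1}\lesssim s_\nu^{p+1}.$$

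**Step 2: comparison.** Let $Y=X-X^*$. We have
$$(f_*(x)-f_*(x'))\operatorname{sgn}(x-x')\le-c|x-x'|^p.$$
Inequality (C.2) with $\Phi(y)=|y|^{p+1}$ and Young's inequality give
$$\|Y\|_{2p}^{2p}\lesssim\int_\Lambda|Y_0|^{p+1}+\|(f-f_*)(X)\|_2^2 .$$
Since $s_\nu\sim a$, Lemma 2.8(c) gives $E\|X\|_{2p}^{2p}\lesssim s_\nu^{2p}$. Hence $E\|(f-f_*)(X)\|_2^2=o(s_\nu^{2p})$. As $p+1<2p$, we get $E\|Y\|_{2p}^{2p}=o(s_\nu^{2p})$. The triangle inequality now yields
$$E\|f(X)\|_2^2=c_0^2E\|X^*\|_{2p}^{2p}+o(s_\nu^{2p}),$$
which is the first assertion. The second follows from Theorem 2.4. ∎

## Appendix C. Technical tools

**Lemma C.1.** *Fix $N$. Uniformly in $1\le\lambda\le\nu^{-N}$,*
$$\sup_zEZ^\lambda(z)^2\lesssim v(1/\lambda)\lesssim E\|Z^\lambda\|_2^2 .$$
*Moreover, $\|Z^\lambda\|_\infty\le\zeta_\lambda$ w.o.p., and $E\|Z^\lambda\|_\infty^r\lesssim\zeta_\lambda^r$ for each $r\ge1$. The field $Z^0$ obeys the same bounds as $Z^1$.*

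*Proof.* The first display follows from Itô's isometry and Assumption 1.1(1). The spectral theorem gives $\|(S_{\nu u}-1)S_{\nu s/2}\|\lesssim(u/s)^\varepsilon$. With $2\varepsilon<1-\gamma$ and Assumption 1.1(2), this yields
$$E|Z^\lambda(z)-Z^\lambda(z')|^2\le\nu^{-C}|z-z'|^{c}.$$
Dudley's entropy bound gives $E\|Z^\lambda\|_\infty\lesssim(Lv(1/\lambda))^{1/2}$. The Borell–TIS inequality gives the remaining claims. ∎

The last lemma is a form of Kato's inequality.

**Lemma C.2.** *Let $Y$ have bounded forcing $F$ and a bounded initial value. Let $\Phi$ be convex, with $\Phi(0)=0$ and left derivative $\Phi'$. For every $\lambda\ge0$ and $t\le T$, almost everywhere on $\Lambda$,*
$$\Phi(Y_t)\le e^{-\lambda t}S_{\nu t}\Phi(Y_0)+\Gamma_\lambda\big(\Phi'(Y)F+\lambda\Phi(Y)\big)_t.\tag{C.1}$$
*If $\Phi\ge0$, then*
$$\int_\Lambda\Phi(Y_t)\le\int_\Lambda\Phi(Y_0)+\int_0^t\langle\Phi'(Y_s),F_s\rangle\,ds.\tag{C.2}$$
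*In particular, the maximum principle holds: if $\rho\ge0$, $Y_0\le\rho$ and $F\le0$ on $\{Y>\rho\}$, then $Y\le\rho$.*

*Proof.* For (C.1), one-sided mollification reduces the claim to smooth $\Phi$. Since $A$ is self-adjoint, $Y$ is locally absolutely continuous in $L^2(\Lambda)$ on $(0,T]$, with $\dot Y=\nu AY+F$ almost everywhere. Convexity and Jensen's inequality give
$$\Phi'(Y)(S_\varepsilon Y-Y)\le S_\varepsilon\Phi(Y)-\Phi(Y).$$
Test this against $\varphi_s=S_{\nu(t-s)}\varphi$, with bounded $\varphi\ge0$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
$$\langle\varphi_s,\Phi'(Y_s)AY_s\rangle\le\langle A\varphi_s,\Phi(Y_s)\rangle.$$
Differentiating $e^{-\lambda(t-s)}\langle\varphi_s,\Phi(Y_s)\rangle$ in $s$ and integrating proves (C.1).

For (C.2), apply (C.1) with $\lambda=0$ on each interval of a partition of $[0,t]$, integrate over $\Lambda$ and sum. Then refine the partition, using $S_\varepsilon1\le1$ and $S_\varepsilon1\to1$ in $L^2(\Lambda)$. The maximum principle is the case $\Phi(y)=(y-\rho)_+$. ∎
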